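# General solution of the symmetry equation of the N=(0|2) supersymmetric Toda lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** The symmetry equation of the two-dimensional N=(0|2) supersymmetric Toda lattice, and of every lattice in the infinite class proposed by Kadyshevsky and Sorin, is solved completely among finite-range polynomials in the dressing coefficients. The solutions are parametrized by a superdifferential operator, a matrix differential operator and a constant band matrix. The last ingredient comes from the degeneracy of the Lax operator and yields a $gl_\infty$ algebra of symmetries supported on finitely many sites. For the N=(0|2) lattice, the three known series of autonomous symmetries are completed by exactly one more, and all local symmetries are determined.

## 1 Introduction

The N=(0|2) supersymmetric two-dimensional Toda lattice (2DTL) was introduced by Derjagin, Leznov and Sorin [2], who solved it with fixed ends and found its superconformal invariance. Kadyshevsky and Sorin [1] embedded it into a Lax hierarchy. They obtained three series of solutions to its symmetry equation, that is, to its linearization: the bosonic flows $D^\pm_{2n}$ and the fermionic flows $\mathcal D^+_{2n+1}$. They also proposed hierarchies labelled by an integer $M$, with $M=1$ the N=(0|2) case. The symmetries for $M>1$ and the general solution of the symmetry equation were not found there.

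Later work supplied more flows and more structure. Lechtenfeld and Sorin [3] gave Sato equations for the extra fermionic flows of the N=(1|1) lattice. Gribanov, Kadyshevsky and Sorin [4] treated Lax operators of arbitrary orders and their Hamiltonian structures. Li [5] studied additional symmetries of a related fermionic hierarchy. None of these papers decides whether its list of symmetries is complete.

Here we find the general solution for every $M$. We allow dependence on finitely many dressing coefficients near each site, which covers the nested integrals of [1], and arbitrary explicit dependence on the coordinates and on the site. The answer contains a part that, to our knowledge, has not been noticed: the Lax operator has a leading coefficient vanishing on a sublattice, and every constant band matrix on that sublattice generates a symmetry. The simplest one changes the N=(0|2) superfields at two neighbouring sites only.

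The dressing method we use is standard [6,7]. Producing symmetries from operators that commute with the undressed problem goes back to Orlov and Schulman [8]; see [9] for symmetries with arbitrary functions, [10] for the supersymmetric case and [11] for multicomponent Toda hierarchies. Treating dressing coefficients as coordinates on a triangular group, and using its cohomology, is an idea of Feigin and Frenkel [12]. The new results are the completeness theorem, the symmetries of the degenerate sublattice, and their consequences.

Section 2 constructs the symmetries, and section 3 proves that there are no others. Section 4 specializes to the N=(0|2) equation. Section 5 treats more general degenerations, and section 6 summarizes.

## 2 N=(0|2) 2DTL hierarchy and its higher analogues

### 2.1 Lax pair representation and dressing

Let $\mathcal F$ be the algebra of smooth functions of $(x,y)$ on a rectangle, tensored with the Grassmann algebra generated by $\theta$ and infinitely many odd constants. The derivatives $D=\partial_\theta+\theta\partial_x$ and $\partial_y$ are $D_1^+$ and $D^-_{2M}$ of [1]. Put $\mathcal F_+=\ker\partial_y$ and $\mathcal F_-=\ker D$. The letter $\varepsilon$ denotes an auxiliary odd constant, which can be cancelled.

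Difference operators are written as $\mathbb Z\times\mathbb Z$ matrices, with $\Lambda_{ab}=\delta_{a+1,b}$ and $\Gamma=\mathrm{diag}((-1)^j)$. We use the following conventions.

- The *depth* of the entry $(a,b)$ is $a-b$.
- $Z_-$ is the strictly lower triangular part of $Z$, and $Z_+=Z-Z_-$.
- $Z$ is *bounded above (below)* if it has finitely many nonzero diagonals above (below) the main one.
- $Z$ is *even* if $Z_{ab}$ has parity $a+b$. The matrix $Z^*$ is obtained by changing the sign of all odd entries.
- An *elementary* matrix is $E=\eta E_{ab}$, where $E_{ab}$ is a matrix unit and $\eta$ is a constant of parity $a+b$.

Fix $K=2M$ and $S=1+K\mathbb Z$. Let $\Pi$ be the diagonal matrix equal to $0$ on $S$ and $1$ elsewhere, and put $J=\Pi\Lambda^{-K}$. In the $M$-th hierarchy of [1],

$$B=(L^+)_+=\Lambda+u,\qquad C=(L^-)_-=\sum_{k=0}^{K-1}v_k\Lambda^{k-K}.$$

Here $u$ is diagonal with odd entries and $C$ is even. The field $v_{0,j}$ vanishes for $j\in S$ and is invertible otherwise. The two lowest flows give the lattice equation

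$$\partial_yB=DC+C^*B-BC.\tag{1}$$

Every solution of (1) has even dressing matrices, $W$ lower unitriangular and $\bar W$ invertible upper triangular, such that

$$\begin{aligned}DW&=BW-W^*\Lambda,&\quad \partial_yW&=CW,\\ D\bar W&=B\bar W,&\quad \partial_y\bar W&=C\bar W-\bar WJ.\end{aligned}\tag{2}$$

Since $C$ is degenerate, we give the argument. Solve $D\bar W=B\bar W$ diagonal by diagonal. By (1), $C'=\bar W^{-1}(C\bar W-\partial_y\bar W)$ depends on $y$ only. We may still replace $\bar W$ by $\bar WT(y)$.

A diagonal $T$ makes the deepest diagonal of $C'$ equal to $J$. If $t$ lies on the $k$-th upper diagonal, then $T=1+t$ leaves the diagonals of depth greater than $K-k$ unchanged and adds to the next one

$$[J,t]_{ab}=\Pi_at_{a-K,b}-t_{a,b+K}\Pi_b.$$

This can be prescribed arbitrarily outside $S\times S$. We thus reach $C'=J+\kappa$, with $\kappa$ supported on $S\times S$ and hence upper triangular. A solution of $\partial_yT=\kappa T$ on that block removes $\kappa$.

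Similarly, solve $\partial_yW=CW$. Then $W^{*-1}(BW-DW)$ is independent of $y$, and successive factors $1+t$ reduce it to $\Lambda$, because $\Lambda t-t^*\Lambda$ is arbitrary on each diagonal. This proves (2). In particular,

$$u_j=-W_{j+1,j}-W_{j,j-1},\qquad C=(\bar WJ\bar W^{-1})_-.\tag{3}$$

### 2.2 Flows and their algebra

From now on the entries $W_{ab}$ $(a>b)$ and $\bar W_{ab}$ $(a\le b)$ are independent variables. Let $\mathcal R$ be the algebra of polynomials over $\mathcal F$ in these variables and in $\bar W_{aa}^{-1}$. Equations (2) and (3) extend $D$ and $\partial_y$ to $\mathcal R$.

Take even matrices $A$ bounded above and $\bar A$ bounded below, with entries in $\mathcal F$. They define an $\mathcal F$-linear derivation $X=X_{A,\bar A}$ by

$$XW=UW-WA,\qquad X\bar W=U\bar W-\bar W\bar A,\qquad U=(WAW^{-1})_++(\bar W\bar A\bar W^{-1})_-.\tag{4}$$

The band matrix $U$ is the only one for which (4) preserves the triangular forms. For two such derivations,

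$$[X,X']W=(XU'-X'U-[U,U'])W+W[A,A'],$$

and the same holds for $\bar W,\bar A,\bar A'$. Therefore

$$[X_{A,\bar A},X_{A',\bar A'}]=-X_{[A,A'],[\bar A,\bar A']}.\tag{5}$$

Apart from their action on $\mathcal F$, the derivations $\varepsilon D$ and $\partial_y$ are $X_{\varepsilon\Lambda,0}$ and $X_{0,J}$. So they commute with each other, and

$$[\varepsilon D,X_{A,\bar A}]=X_{\varepsilon DA-[\varepsilon\Lambda,A],\ \varepsilon D\bar A},\qquad[\partial_y,X_{A,\bar A}]=X_{\partial_yA,\ \partial_y\bar A-[J,\bar A]}.\tag{6}$$

The Lax operators are $L^+=W^*\Lambda W^{-1}$ and $L^-=\bar WJ\bar W^{-1}$. The flows $D^+_{2n}$, $\varepsilon D^+_{2n+1}$ and $D^-_{Kn}$ of [1] correspond to $A=\Lambda^{2n}$, $A=\varepsilon\Lambda^{2n+1}$ and $\bar A=J^n$.

### 2.3 Bosonic and fermionic symmetries

For even $Z$ put

$$\nabla_+Z=DZ-BZ+Z^*B,\qquad\nabla_-Z=\partial_yZ-[C,Z].$$

If $\varepsilon Z$ is even, put $\nabla_-Z=\partial_yZ-C^*Z+ZC$. By (1), $\nabla_+$ and $\nabla_-$ commute. By (2),

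$$\begin{aligned}\varepsilon\nabla_+(WZW^{-1})&=W(\varepsilon DZ-[\varepsilon\Lambda,Z])W^{-1},&\nabla_-(WZW^{-1})&=W(\partial_yZ)W^{-1},\\ \varepsilon\nabla_+(\bar WZ\bar W^{-1})&=\bar W(\varepsilon DZ)\bar W^{-1},&\nabla_-(\bar WZ\bar W^{-1})&=\bar W(\partial_yZ-[J,Z])\bar W^{-1}.\end{aligned}\tag{7}$$

The symmetry equation for $\beta=\delta B$ and $\gamma=\delta C$ is

$$\nabla_-\beta=\nabla_+\gamma.\tag{8}$$

Here $\beta$ is diagonal with odd entries, and $\gamma$ is even and strictly lower triangular. The requirement that $\gamma$ have the shape of $C$ can be written as

$$(\bar W^{-1}\gamma\bar W)_{ab}=0\quad\text{if }a-b>K,\ \text{ or if }a>b\text{ and }a,b\in S.\tag{9}$$

A sequence $h_j\in\mathcal R$ has *finite range* if, for some $r$, each $h_j$ involves only variables with both indices in $[j-r,j+r]$. A *symmetry* is a solution of (8), (9) whose diagonals have finite range. Fermionic symmetries are included by multiplying them by an odd constant. No lift of $(\beta,\gamma)$ to $W,\bar W$ is assumed.

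By (6), $X_{A,\bar A}$ commutes with $D$ and $\partial_y$ when $A\in\mathfrak A_+$ and $\bar A\in\mathfrak A_-$, where

$$\mathfrak A_+:\ \ \partial_yA=0,\ \ DA=\Lambda A-A^*\Lambda;\qquad\quad\mathfrak A_-:\ \ D\bar A=0,\ \ \partial_y\bar A=[J,\bar A].\tag{10}$$

It then gives the symmetry $(XB,XC)$, which by (2) equals

$$\beta=\nabla_+P,\qquad\gamma=\nabla_-P,\qquad P=(\bar W\bar A\bar W^{-1}-WAW^{-1})_-.\tag{11}$$

Equations (10) are easily solved. An element of $\mathfrak A_+$ is determined by its zeroth row. The formula

$$D^a\mathcal O=\sum_bA_{ab}D^b$$

identifies $\mathfrak A_+$ with the algebra of even pseudodifferential operators $\mathcal O$ in $D$ over $\mathcal F_+$.

The equation for $\bar A$ splits into blocks.

- For $a\notin S$, $b\in S$ it reads $\bar A_{a-K,b}=\partial_y\bar A_{ab}$. Since $\bar A_{ab}=0$ for large $a$, this block vanishes. The opposite block vanishes likewise.
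- On $S\times S$ it says only that $\bar A$ is constant.
- The remaining block is identified with an even matrix pseudodifferential operator $\bar{\mathcal O}$ over $\mathcal F_-$, of format $(M|M-1)$, by
$$\partial_y^n\bar{\mathcal O}_{ss'}=\sum_m\bar A_{s-Kn,\,s'-Km}\,\partial_y^m,\qquad 2\le s,s'\le K.$$

Our main result is that nothing else occurs.

**Theorem 1.** *For every $M\ge1$, every symmetry has the form (11) with $A\in\mathfrak A_+$, $\bar A\in\mathfrak A_-$. It vanishes if and only if $\bar A_-=0$ and $A_+$ is a constant scalar matrix. Thus the space of symmetries is the direct sum of*

1. *the even differential operators in $D$ over $\mathcal F_+$, modulo constants;*
2. *the even $(M|M-1)$ matrix differential operators in $\partial_y$ over $\mathcal F_-$ with strictly lower triangular free term;*
3. *the constant even strictly lower triangular band matrices on $S$.*

The algebra of the corresponding flows is (5).

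## 3 General solution of the symmetry equation

### 3.1 Integrals and conservation laws

For an elementary $E$ of positive depth, let $R_E=X_{-E,0}$. Then $R_EW=WE$ and $R_E\bar W=0$. This derivation commutes with $\partial_y$. If the depth is at least $2$, it annihilates $B$, and (6) gives

$$[R_E,\varepsilon D]=R_{[\varepsilon\Lambda,E]}.\tag{12}$$

By triangularity, an element of $\mathcal R$ is annihilated by all $R_E$ of depth $\ge n$ exactly when it contains no $W_{ab}$ of depth $\ge n$. For $Z$ over $\mathcal F$ we have $R_E(WZW^{-1})=W[E,Z]W^{-1}$. Note also that an even matrix commuting with all elementary matrices of large depth is scalar.

Every even $\mathcal F$-linear derivation of $\mathcal R$ has the form

$$\Delta_EW=-E_-W,\qquad\Delta_E\bar W=E_+\bar W$$

for a unique even matrix $E$ over $\mathcal R$. For even $f\in\mathcal R$, define its gradient $Z(f)$ by $\Delta_Ef=\mathrm{str}(EZ(f))$, where $\mathrm{str}\,Z=\sum_j(-1)^jZ_{jj}$. If $f$ involves only indices from an interval $I$, then $Z(f)$ is supported on $I\times I$ and involves only those indices. It vanishes only for $f\in\mathcal F$.

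Equations (2) give

$$[\partial_y,\Delta_E]W=(-\nabla_-E_--\Delta_EC)W,\qquad[\partial_y,\Delta_E]\bar W=(\nabla_-E_+-\Delta_EC)\bar W.$$

Hence $[\partial_y,\Delta_E]=\Delta_{\nabla_-E}$, and in the same way $[\varepsilon D,\Delta_E]=\Delta_{\varepsilon\nabla_+E}$. Invariance of the supertrace now yields

$$Z(\partial_yf)=\nabla_-Z(f),\qquad Z(\varepsilon Df)=\varepsilon\nabla_+Z(f).\tag{13}$$

In the next two lemmas, odd elements are first multiplied by an odd constant.

**Lemma 1.** *The kernels of $D$ and $\partial_y$ in $\mathcal R$ are $\mathcal F_-$ and $\mathcal F_+$.*

*Proof.* By (13), it suffices to show that a finite matrix $Z$ annihilated by $\nabla_+$ or by $\nabla_-$ is zero. If $a$ is the first nonzero row of $Z$, then $(\nabla_+Z)_{a-1,b}=-Z_{ab}$. This settles the first case.

If $\nabla_-Z=0$, then $Y=\bar W^{-1}Z$ obeys $\partial_yY=JY-YC$. For $a\notin S$, the vanishing of row $a$ of $Y$ therefore implies that of row $a-K$. Rows with large $a$ vanish, so all rows $a\notin S$ vanish. Choose $a\notin S$ smaller than every index occurring in $Z$, as a position or in a variable. For $k>a$, the derivation $\Delta_{\eta E_{ak}}$ annihilates $Z$. Applying it to $Y_{ab}=0$ gives $\bar W_{aa}^{-1}\eta Z_{kb}=0$. So $Z=0$. ∎

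**Lemma 2.** *Let $\rho_j,\sigma_j$ have finite range and satisfy $\partial_y\rho_j=\sigma_{j+1}-\sigma_j$. Then $\rho_j=p_{j+1}-p_j$ and $\sigma_j=\partial_yp_j$ for a sequence $p_j$ of finite range.*

*Proof.* The sum $Z=\sum_jZ(\rho_j)$ is a band matrix, and $\nabla_-Z=0$ by (13). By (7) and Lemma 1, $Z=WZ_0W^{-1}$ with $Z_0$ over $\mathcal F$. The derivations $R_E$ of large depth annihilate $Z$, so $Z_0$ is a scalar $\kappa$.

Thus $\sum_j\Delta_{E_{00}}\rho_j=\kappa$. But $\Delta_{E_{00}}$ multiplies each monomial by its degree in the zeroth row of $\bar W$, so the left side has no term in $\mathcal F$. Hence $Z=0$, and all partial derivatives of the formal sum $\sum_j\rho_j$ vanish.

Consequently, for each nonconstant monomial $\mu$, its coefficients $\rho_j^\mu$ add up to zero. Set

$$p_j^\mu=\sum_{i<j}\rho_i^\mu=-\sum_{i\ge j}\rho_i^\mu.$$

The two expressions together show that this sequence has finite range. The part in $\mathcal F$ is summed directly. Finally, $\sigma_j-\partial_yp_j$ is independent of $j$ and has finite range, so it lies in $\mathcal F$. We add its $y$-antiderivative to $p_j$. ∎

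### 3.2 Completeness of the symmetries

Let $(\beta,\gamma)$ be a symmetry of range $r$. We lift it to $W$, extract $A$, show that the remainder is a band matrix, and extract $\bar A$.

**First**, we construct an even strictly lower triangular $P$, each of whose diagonals has finite range, such that

$$\nabla_+P=\beta,\qquad\nabla_-P=\gamma.\tag{14}$$

Suppose the diagonals of depth $\le n$ have been found, so that $\beta'=\beta-\nabla_+P$ vanishes at depth $<n$ and $\gamma'=\gamma-\nabla_-P$ vanishes at depth $\le n$. For $n=0$ this holds with $P=0$. The pair $(\beta',\gamma')$ solves (8), whose depth $n$ component is

$$\partial_y\beta'_{j,j-n}=-\gamma'_{j+1,j-n}+s\,\gamma'_{j,j-n-1},\qquad s=(-1)^{n+1}.$$

Apply Lemma 2 to $\rho_j=-s^{j+1}\beta'_{j,j-n}$ and $\sigma_j=s^j\gamma'_{j,j-n-1}$. The new diagonal $P_{j,j-n-1}=s^jp_j$ cancels the leading diagonals of both $\beta'$ and $\gamma'$. Induction gives (14).

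**Second**, fix $n_0>2r+1$, and let $E,E'$ be elementary of depth $\ge n_0$. Then $R_E$ annihilates $\beta,\gamma,B,C$, so $\nabla_-(R_EP)=0$. By (7) and Lemma 1,

$$R_EP=Wc(E)W^{-1},$$

where $c(E)$ is strictly lower triangular over $\mathcal F_+$ and linear in $E$. Since $[R_E,R_{E'}]=R_{[E,E']}$,

$$c([E,E'])=[E,c(E')]+[c(E),E'].\tag{15}$$

We show that this cocycle is inner. Take $E=\eta E_{ab}$ and $E'=\eta'E_{kl}$ with $k\ne b$ and $l\ne a,b$. They commute, and the $(i,l)$ entry of (15) is

$$c(E)_{ik}\,\eta'=-\delta_{ia}\,\eta\,c(E')_{bl}.$$

So $c(E)$ is supported on row $a$ and column $b$. For $i=a$, apart from the factors $\eta,\eta'$, one side is independent of $l$ and the other of $a$. Hence there are elements $A_{bk}\in\mathcal F_+$, $k\ne b$, with

$$c(\eta E_{ab})_{ak}=\eta A_{bk},\qquad c(\eta'E_{kl})_{bl}=-A_{bk}\eta'\quad(l\ne b).$$

Taking $a=b+n_0$ and using the triangularity of $c(E)$ gives $A_{bk}=0$ for $k\ge b+n_0$. Thus $A$ is bounded above, and the second formula also holds for $l=b$.

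With the diagonal of $A$ temporarily zero, we have $c(E)-[E,A]=d_{ab}E$ for some $d_{ab}\in\mathcal F_+$. By (15), $d_{ak}=d_{ab}+d_{bk}$ whenever $a-b,\,b-k\ge n_0$. So $d_a=d_{ak}-d_{0k}$ is independent of $k\ll0$, and $d_{ab}=d_a-d_b$. Setting $A_{aa}=-d_a$ gives $c(E)=[E,A]$.

Now $Z=P-WAW^{-1}$ is annihilated by all $R_E$ of depth $\ge n_0$. By (12), those of depth $>n_0$ annihilate

$$\varepsilon\nabla_+Z=\varepsilon\beta-W(\varepsilon DA-[\varepsilon\Lambda,A])W^{-1}.$$

Therefore $DA-\Lambda A+A^*\Lambda$ is a scalar $\phi\in\mathcal F_+$. Subtracting a $D$-antiderivative of $\phi$ from $A$, we obtain $A\in\mathfrak A_+$.

Subtract from $(\beta,\gamma)$ the symmetry generated by $(-A,0)$, enlarging $r$ if necessary. Then (14) holds with $P$ replaced by $Z_-$. We may thus assume that $R_EP=0$ for all $E$ of depth $\ge n_0$.

**Third**, we show that $P$ does not contain $W$ at all. Suppose $R_EP=0$ at all depths $>n$, where $n\ge1$. Take $E=\eta E_{a+1,b}$ of depth $n+1$ and apply $R_E$ to $\varepsilon\nabla_+P=\varepsilon\beta$. By (12),

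$$R_{[\varepsilon\Lambda,E]}P=\varepsilon R_E\beta.$$

The left side is strictly lower triangular and the right side is diagonal, so both vanish. Now

$$[\varepsilon\Lambda,E]=\varepsilon\eta(E_{ab}+E_{a+1,b+1}).$$

Hence, on any fixed entry of $P$, successive derivations of depth $n$ agree up to sign. They vanish on that entry for large $a$, and so for all $a$. Descending in $n$ proves the claim.

**Fourth**, we show that $P$ is a band matrix. For $E=\eta E_{ab}$ with $a\le b$, put $\bar R_E=X_{0,-E}$. This derivation commutes with $D$, annihilates $W$, and changes only column $b$ of $\bar W$.

Let $Y=\bar R_EP$ and $I=[b-r,b+r]$. Each diagonal of $Y$ has finite support, and $\nabla_+Y=\bar R_E\beta$ is supported on $I\times I$. In components,

$$(\nabla_+Y)_{ik}=DY_{ik}-(u_i-u_k)Y_{ik}-Y_{i+1,k}-(-1)^{i+k}Y_{i,k-1}.\tag{16}$$

Suppose the diagonal of depth $n\ge0$ of $Y$ is supported on $I\times I$, as it is for $n=0$. Then $Y_{i+1,k}=\pm Y_{i,k-1}$ whenever $i-k=n$ and $(i,k)\notin I\times I$. Propagating zeros from both ends shows that the next diagonal is also supported on $I\times I$. By induction, so is all of $Y$.

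Entries of $P$ of depth $>2r$ are thus annihilated by all $\bar R_E$ and all $R_E$, and lie in $\mathcal F$. Formula (16) applied to $P$ gives $(u_i-u_k)P_{ik}\in\mathcal F$ at these depths. By (3), this forces $P_{ik}=0$.

**Fifth**, the matrix $Q=\bar W^{-1}P\bar W$ is now defined and bounded below. By (7) and (14),

$$\varepsilon DQ=\bar W^{-1}\varepsilon\beta\,\bar W,\qquad\partial_yQ-[J,Q]=\bar W^{-1}\gamma\bar W.$$

The first right side is upper triangular, so $Q_-$ has entries in $\mathcal F_-$ by Lemma 1. The second equation and (9) show that $Q_-$ is constant on $S\times S$ and satisfies $\partial_yQ_-=[J,Q_-]$ at depths $>K$.

As in section 2.3, the two mixed blocks of $Q_-$ vanish. On the block outside $S$, the equation

$$\partial_y\bar A_{ab}=\bar A_{a-K,b}-\bar A_{a,b+K},\qquad a-b\le K,$$

is a difference equation for the successive diagonals of depth $\le0$. Solving it extends $Q_-$ to an element $\bar A\in\mathfrak A_-$ with $\bar A_-=Q_-$. Then $P=(\bar W\bar A\bar W^{-1})_-$, which proves the representation (11).

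It remains to find when (11) vanishes. If $\gamma=0$, then $P=WA_0W^{-1}$ with $A_0$ strictly lower triangular over $\mathcal F$, by Lemma 1. So $(\bar W\bar A\bar W^{-1})_-$ does not contain $\bar W$. Its deepest diagonal has entries $\bar W_{aa}\bar A_{ab}\bar W_{bb}^{-1}$, whence $\bar A_-=0$.

It follows that $(WAW^{-1})_+=W(A+A_0)W^{-1}$. The left side is annihilated by the $R_E$ of large depth, so $A_+$ is a scalar $\kappa$. Conversely, these two conditions give $P=\kappa-WAW^{-1}$. We conclude that

$$\gamma=0\iff\bar A_-=0\ \text{ and }\ A_+=\kappa\text{ is scalar},\qquad\text{and then }\ \beta=D\kappa.\tag{17}$$

This completes the proof of Theorem 1. ∎

## 4 Symmetries of the N=(0|2) 2DTL equation

### 4.1 Superfield form of the general solution

Let $M=1$. Put $h_j=\bar W_{jj}$, $g_j=h_j/h_{j-1}$ and $f_j=\bar W_{j-1,j}/h_{j-1}$, and define $F_j=-f_{2j-1}$, $\bar F_j=f_{2j}$. Equations (2) and (3) give

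$$\begin{gathered}Df_j=g_j,\qquad u_j=D\ln h_j,\qquad\partial_y\ln h_{2j-1}=F_j\bar F_j,\\ v_{0,2j}=g_{2j}g_{2j-1},\qquad v_{1,2j}=g_{2j}F_j,\qquad v_{1,2j-1}=g_{2j-1}\bar F_j.\end{gathered}\tag{18}$$

The superfields satisfy the N=(0|2) 2DTL equation in the form used in [1]:

$$\begin{aligned}\partial_y\ln(DF_{j+1}\,D\bar F_j)&=F_{j+1}\bar F_{j+1}-F_j\bar F_j,\\ \partial_yD\ln D\bar F_j&=(DF_{j+1})\bar F_{j+1}-(DF_j)\bar F_j.\end{aligned}\tag{19}$$

Conversely, (18) and (19) imply (1). Its components of positive depth are identities, and its diagonal is $\partial_yu_j=-v_{1,j}-v_{1,j+1}$.

**Theorem 2.** *The finite-range solutions $\delta f_j\in\mathcal R$ of the linearization of (19) are exactly*

$$\delta f_j=g_j\,(WAW^{-1}-\bar W\bar A\bar W^{-1})_{j-1,j},\qquad A\in\mathfrak A_+,\ \bar A\in\mathfrak A_-.\tag{20}$$

*Such a solution vanishes if and only if $\mathcal O$ has order $\le0$, $\bar A_-=0$, and the diagonal of $\bar A$ is scalar.*

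*Proof.* The right side of (20) is $X_{A,\bar A}f_j$, so it is a solution.

Given any solution, apply Lemma 2 to the linearization of the first equation in (19). We obtain a finite-range sequence $\chi_j$ with

$$\chi_j-\chi_{j-1}=\delta g_j/g_j,\qquad\partial_y\chi_{2j-1}=\delta(F_j\bar F_j).$$

With $\delta\ln h_j=\chi_j$, the variation of (18) is a symmetry $(\beta,\gamma)$ of (1). By Theorem 1 we may subtract a solution (20) and assume $\beta=\gamma=0$.

Then $\chi_j\in\mathcal F_-$ by Lemma 1. The equation $\delta v_0=0$ makes $\chi_{2j}$ independent of $j$, and $\delta v_1=0$ gives $\delta f_j=(\chi_j-\chi_{j-1})f_j$. Hence $\delta(F_j\bar F_j)=0$, and the $\chi_{2j-1}$ are constants. This is (20) for $A=0$ and an upper triangular $\bar A\in\mathfrak A_-$ with diagonal $-\chi_j$. The last assertion follows from (17) and the same formula for $\delta f_j$. ∎

### 4.2 Symmetries supported on finitely many sites

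For any $M$, let $\bar A$ be a finite constant matrix on $S$. Then $P$ in (11) is finite, so the symmetry changes only finitely many fields. By (5), these flows represent $gl_\infty$ and commute with every flow of the hierarchy.

They also integrate to finite transformations. Let $G$ be a constant invertible even matrix differing from $1$ in finitely many entries, all in $S\times S$. Wherever the Gauss decomposition exists, write $\bar WG=T^{-1}\bar W'$, with $T$ lower unitriangular and $T-1$ finite. Since $G$ commutes with $J$, the pair $W'=TW$, $\bar W'$ satisfies (2) with

$$B'=(DT+T^*B)T^{-1},\qquad C'=(\partial_yT+TC)T^{-1}.$$

Triangularity then gives (3). The new solution differs from the old one at finitely many sites.

For illustration, take $M=1$ and $\bar A=E_{2m+1,2m-1}$. Write $\bar W=\mathrm{diag}(h_j)V$ and $\pi=V_{2m-1,2m+1}$. Then (20) reads

$$\delta f_j=-V_{j-1,2m+1}(V^{-1})_{2m-1,j}.$$

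The $(2m,2m+1)$ entry of the $\partial_y$-equation for $\bar W$ and the $(2m-1,2m)$ entry of that for $\bar W^{-1}$ give

$$\begin{aligned}V_{2m-2,2m+1}&=g_{2m}^{-1}\partial_y(g_{2m}f_{2m+1})+(\pi-f_{2m}f_{2m+1})f_{2m-1},\\ (V^{-1})_{2m-1,2m+2}&=g_{2m+1}^{-1}\partial_y(g_{2m+1}f_{2m})+\pi f_{2m+2}.\end{aligned}$$

The only nonzero variations are therefore

$$\begin{aligned}\delta F_m&=-\frac{\partial_y(F_{m+1}D\bar F_m)}{D\bar F_m}-(\pi+\bar F_mF_{m+1})F_m,&\qquad\delta\bar F_m&=\pi\bar F_m,\\ \delta\bar F_{m+1}&=-\frac{\partial_y(\bar F_mDF_{m+1})}{DF_{m+1}}-\pi\bar F_{m+1},&\delta F_{m+1}&=\pi F_{m+1}.\end{aligned}\tag{21}$$

By (2), the potential $\pi$ obeys

$$D\pi=-F_{m+1}D\bar F_m,\qquad\partial_y\pi=-\frac{\bar F_m\,\partial_y(F_{m+1}D\bar F_m)}{D\bar F_m}.$$

### 4.3 Autonomous and local symmetries

Call a solution (20) *autonomous* if it has no explicit dependence on $x,\theta,y$ and is invariant under the shift $F_j\to F_{j+1}$, which moves all matrix indices by $2$.

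**Corollary 1.** *The autonomous symmetries of (19) are spanned by the four series*

$$A=\Lambda^{2n},\qquad A=\varepsilon\Gamma\Lambda^{2n-1},\qquad\bar A=J^n\quad(n\ge1),\qquad\bar A=(1-\Pi)\Lambda^{-2n}\quad(n\ge0).$$

*Proof.* The spaces $\mathfrak A_\pm$ are preserved by $\partial_x$, $\partial_y$, $\varepsilon(\partial_\theta-\theta\partial_x)$ and the shift. The last assertion of Theorem 2 therefore shows that $\bar A_-$ and the strictly upper part of $A$ are constant and 2-periodic.

By (10), the latter is a combination of the matrices $\Gamma^k\Lambda^k$. The former has no mixed blocks, so it is a combination of $J^n$ and $(1-\Pi)\Lambda^{-2n}$. After subtracting these, we are left with $\delta F_j=\lambda_jF_j$, $\delta\bar F_j=-\lambda_j\bar F_j$. Autonomy makes $\lambda_j$ a single constant, which is the case $n=0$. ∎

The first three series are $D^+_{2n}$, $\mathcal D^+_{2n-1}$ and $D^-_{2n}$ of [1], up to signs and constants of integration. The fourth is absent there. Its member $n=1$ is the sum of (21) over $m$.

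For the second series, (4) gives the Lax equations $XL^+=U^*L^+-L^+U$ and $XL^-=[U,L^-]$, and (5) gives $\{\mathcal D^+_{2n-1},D^+_{2l-1}\}=0$. This answers a question of [1] in the same way as [3] did for the N=(1|1) lattice.

Call a solution *local* if it is expressed through the $f_j$, their derivatives and $g_j^{-1}$, with coefficients in $\mathcal F$.

**Corollary 2.** *Up to pairs acting trivially, the local finite-range symmetries of (19) are given by*

$$\mathcal O=\xi(x,\theta)\partial_x+\zeta(x,\theta)D,\qquad\bar{\mathcal O}=\bar\xi(y)\partial_y+\varphi(y),$$

*and a constant diagonal matrix on $S$.*

*Proof.* Let $Xf_j$ be local. A flow $X'$ that acts trivially on all $f_j$ annihilates every local expression, so $[X',X]$ also acts trivially. We use (5) and Theorem 2 with three choices of $X'$.

- Let $\mathcal O'$ be an arbitrary even function. Its commutator with the differential part of $\mathcal O$ must be a function. So that part is a vector field plus a function.
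- Let $\bar{\mathcal O}'=\phi(y)\partial_y^{-1}$. If $\bar{\mathcal O}$ has leading term $o_n\partial_y^n$ with $n\ge2$, the commutator has the coefficient $no_n\phi'+o_n'\phi$ at order $n-2$. It must vanish for all $\phi$, so $o_n=0$.
- Let $\bar A'=E_{qp}$ with $q<p$ in $S$. Then $[\bar A,E_{qp}]_{pp}=\bar A_{pq}$ must vanish.

Conversely, for the stated data (20) becomes

$$\delta f_j=\xi\partial_xf_j+A_{j-1,j}Df_j+\bar\xi\partial_yf_j+(\bar A_{j-1,j-1}-\bar A_{jj})f_j,$$

which is local. ∎

Thus the superconformal and $GL(1)$ transformations of [2], together with constant rescalings of individual sites, exhaust the local symmetries.

## 5 Generalizations

The proofs in section 3 use only that $S$ is a $K$-periodic proper subset of $\mathbb Z$, together with (2), (3) and (9). For any such $S$, define the lattice by (1) with $C=(\bar WJ\bar W^{-1})_-$, and impose (9) on $\gamma$. Every variation of $C$ satisfies (9), since the strictly lower part of $\bar W^{-1}\delta C\,\bar W$ is that of $[\bar W^{-1}\delta\bar W,J]$.

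Theorem 1 then holds with the format $(M|M-1)$ replaced by $(p|q)$, where $p$ and $q$ count the even and odd residues modulo $K$ outside $S$. Its third summand consists of the constant strictly lower triangular band supermatrices on $S$. For empty $S$ one obtains the nondegenerate lattice of orders $(1,2M)$ from [4], and this summand disappears.

For the lattices of [1] with $M>1$, the constant $K$-periodic elements of $\mathfrak A_-$ already give the loop superalgebra of $gl(M|M-1)\oplus gl(1)$. The hierarchy of [1] uses only the powers of $J$ from it. In particular, these lattices have fermionic symmetries associated with $L^-$ as well as with $L^+$.

## 6 Conclusion

We have found the general solution of the symmetry equation for the N=(0|2) 2DTL and for all its generalizations proposed in [1]. The degeneracy of $L^-$ produces a $gl_\infty$ algebra of symmetries with finite lattice support, which integrate to finite transformations. For the N=(0|2) equation, it also adds exactly one autonomous series to the three known ones, while the local symmetries are only point transformations. The classification concerns finite-range polynomials in the dressing coefficients. Solutions with logarithms or with unbounded range are not covered.

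## References

1. V.G. Kadyshevsky and A.S. Sorin, *Supersymmetric Toda lattice hierarchies*, nlin/0011009.
2. V.B. Derjagin, A.N. Leznov and A. Sorin, Nucl. Phys. B527 (1998) 643, solv-int/9803010.
3. O. Lechtenfeld and A.S. Sorin, J. Nonlin. Math. Phys. 11 (2004) 294, nlin/0401029.
4. V.V. Gribanov, V.G. Kadyshevsky and A.S. Sorin, nlin/0505039 and nlin/0506041.
5. C. Li, *Bosonic symmetries of the extended fermionic (2N,2M)-Toda hierarchy*, arXiv:1703.00105.
6. K. Ueno and K. Takasaki, Adv. Stud. Pure Math. 4 (1984) 1.
7. K. Ikeda, Lett. Math. Phys. 14 (1987) 321.
8. A.Yu. Orlov and E.I. Schulman, Lett. Math. Phys. 12 (1986) 171.
9. A.Yu. Orlov and P. Winternitz, solv-int/9701008.
10. A. Das, E. Sezgin and S.J. Sin, hep-th/9111054.
11. M. Mañas, L. Martínez Alonso and C. Álvarez Fernández, arXiv:0809.2720.
12. B. Feigin and E. Frenkel, Invent. Math. 120 (1995) 379.
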